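\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bk}{{\bf k}}\newcommand{\bq}{{\bf q}}\newcommand{\bp}{{\bf p}}
\newcommand{\bK}{{\bf K}}\newcommand{\bG}{{\bf G}}\newcommand{\bn}{{\bf n}}
\newcommand{\bt}{{\bf t}}\newcommand{\ba}{{\bf a}}\newcommand{\bv}{{\bf v}}
\newcommand{\bA}{{\bf A}}\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf Exact Low-Temperature Resistivity in the Kinetic Theory\\[2mm]
of a Convex Fermi Curve Coupled to a Gauge Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the low-temperature dc conductivity of two-dimensional fermions
coupled to a transverse gauge field of stiffness $q^{2-b}$, $0\le b\le1$.
We use the linearized kinetic equation with RPA gauge-boson exchange,
including boson drag, umklapp and impurities. For any smooth,
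inversion-symmetric Fermi curve of positive curvature, we prove that the
equation reduces to an explicit sixth-order problem on that curve.
If umklapp is allowed but misses some arcs of the curve, the clean
resistivity is $AT^{2+4/(3-b)}$ for $b<1$ and $AT^4|\ln T|$ for $b=1$.
The amplitude $A$ is found exactly and does not depend on the umklapp
strength. Without umklapp, the thermal conductivity at $b=0$ obeys
$\kappa_{\rm th}/T\propto T^{-4/3}$ for every non-elliptic Fermi curve of
this class, in place of the law $T^{-2/3}$ known for a circle.
\end{abstract}

\section{Introduction}

A Fermi sea coupled to a transverse gauge field appears in the theory of
doped Mott insulators \cite{LN} and of the half-filled Landau level
\cite{HLR}. The energy of a gauge fluctuation is proportional to $q^{2-b}$,
with $b=0$ for short-range forces and $b=1$ for the Coulomb force.
The temperature dependence of the resistivity $\rho$ is a basic question
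about this theory.

Lee and Nagaosa \cite{LN} obtained a transport rate $T^{4/3}$ for $b=0$, and
Kim {\it et al.} \cite{Kim} extended it to other $b$. Onoda, Ichinose and
Matsui \cite{OIM} treated the ladder equation at finite $T$ by an expansion in
$1-b$. They found $\rho\propto T^{4/(3-b)}$ for $b<1$ and
$\rho\propto T^2|\ln T|$ for $b=1$, with an undetermined numerical constant.

The ladder equation keeps the gauge bosons in equilibrium. When their drag is
included, momentum is conserved and the clean resistivity vanishes unless there
is umklapp \cite{MYC,GPES}. Umklapp is usually expected to give
$\rho\propto T^2$ \cite{MYC,WB}. On a convex Fermi curve, however, normal
collisions at the Fermi level conserve every odd deformation
\cite{Gurzhi,LGL}. Maebashi and Varma \cite{MV} pointed out that the
resistivity is then zero at leading order whenever the curve has ``cold''
arcs, which take part in no umklapp event. Its true value must be set by the
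slow relaxation of the odd deformations.

Several things are known about that relaxation. Maslov, Yudson and Chubukov
\cite{MYC} argued that it costs an extra factor $T^2$ in the correction to the
impurity resistivity. Guo \cite{Guo} found the rate
$\ell^2(\ell^2-1)^2\Omega^{10/3}$ for the harmonic $\ell$ of a circle, at
frequency $\Omega$ in the perturbative regime with $b=0$, and carried this
scaling over to finite $T$ and to convex curves. Boeve and Hofmann \cite{BH}
computed the rates for a circle with a regular interaction. They stressed
that a slow mode carries a local temperature change, its ``thermal dressing''.

Here we solve the transport problem itself. We find the operator that governs
the odd deformations of a general convex curve, with its coefficient, and prove
that it gives the leading conductivity. No ansatz for the distribution function
and no expansion in $1-b$ is made. The exponent of the slow rate and the idea
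of dressing belong to the works just cited. To our knowledge, the general
operator, the proof, the clean resistivity with cold arcs and the law for heat
conduction are new. All our results are statements about the kinetic equation
defined in Sect.~2; its physical range is discussed in Sect.~5.

Section 3 treats the gauge-boson collisions. Section 4 derives the electric
and thermal conductivities and gives a closed formula for the parabolic band
of Ref.~\cite{OIM}. The two estimates behind Sect.~3 are proved in the Appendix.

\section{Model}

We take $N$ flavors of fermions with dispersion $\xi(\bk)$, measured from the
chemical potential. They couple with charge $g$ to a transverse gauge field
whose bare inverse propagator is $v_Bq^{2-b}$. We use $\hbar=k_B=1$ and fixed
microscopic units, and put
\begin{equation}
z=3-b\in[2,3],\qquad \alpha=\frac4z,\qquad
q_T=\Big(\frac{Ng^2T}{2\pi v_B}\Big)^{1/z}.
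\end{equation}
The letters $C,c$ denote positive constants independent of $T$.

The function $\xi$ is smooth and even. The Fermi sea is bounded by one closed
curve $\cal F$ with curvature $\kappa>0$ and velocity $v>0$. Let $\bK(\theta)$
be the point of $\cal F$ with outward normal $\bn=(\cos\theta,\sin\theta)$, and
let $\bt=\bn'$, so that $\bK'=\bt/\kappa$. Near $\cal F$ we write
$\bk=\bK(\theta)+s\,\bn(\theta)$. We keep fermions with $|\xi|\le\xi_0$ and
gauge bosons with $q\le\Lambda$. Both cutoffs are small and fixed, and neither
appears in the results.

Write the deviation from the Fermi function as $-n_F'(\xi)\chi(\bk)$, and set
$\langle\chi_1,\chi_2\rangle=\int\frac{d^2k}{4\pi^2}(-n_F')\chi_1\chi_2$ and
$\|\chi\|^2=\langle\chi,\chi\rangle$. The linearized kinetic equation is
equivalent to the variational principle \cite{Ziman}
\begin{equation}
\sigma=Ne^2\sup_\chi\big\{2\langle v_x,\chi\rangle-Q[\chi]\big\},\qquad
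Q=Q_g+Q_u+\|\chi\|^2/\tau .
\label{var}
\end{equation}
The supremum runs over all odd $\chi$ of finite norm, and
$\tau\in(0,\infty]$ is the impurity scattering time. As in Ref.~\cite{OIM},
$\sigma$ is the conductivity of the fermions. We write $\rho=1/\sigma$, which
is the resistivity when $x$ is a principal axis.

A two-body collision with amplitude $M$ contributes
\begin{equation}
\frac{\pi N}{2T}\int\prod_{i=1}^3\frac{d^2k_i}{4\pi^2}\,|M|^2
\delta(\xi_1+\xi_2-\xi_3-\xi_4)\,n_1n_2(1-n_3)(1-n_4)
(\chi_1+\chi_2-\chi_3-\chi_4)^2
\label{two}
\end{equation}
to $Q$. In $Q_g$ momentum is conserved and $M=g^2V_1V_2D(\bq,\omega)$, where
$V=\hat\bq\times(\bv_\bk+\bv_{\bk+\bq})/2$ is the vertex on a fermion line.
For given $\bq$ and $\omega$, introduce the positive measure
\begin{equation}
d\mu=\frac{d^2k}{4\pi^2}\,V^2\,
\frac{n_F(\xi_\bk)-n_F(\xi_{\bk+\bq})}{\omega}\,
\delta(\omega-\xi_{\bk+\bq}+\xi_\bk).
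\end{equation}
The Landau-damped RPA propagator is $D^{-1}=v_Bq^{z-1}-i\Pi''$, with
$\Pi''=\pi Ng^2\omega\int d\mu$. At fixed $\bq,\omega$, Eq.~(\ref{two}) is a
double integral over $\mu$ of a squared difference, that is, a variance.
With $\Delta\chi=\chi(\bk+\bq)-\chi(\bk)$,
\begin{equation}
Q_g=\frac1{\pi NT}\int\frac{d^2q}{4\pi^2}\int
\frac{P\,d\omega}{4\sinh^2(\omega/2T)}\,\Var(\Delta\chi),\qquad
P=|\Pi''D|^2\le1,
\label{Qg}
\end{equation}
where $\Var$ refers to $\mu$ normalized to unit mass.

Equilibrium bosons correspond to using the second moment of $\Delta\chi$ in
(\ref{Qg}). For $\chi=k_x$ this reproduces the powers of Ref.~\cite{OIM}.
Subtracting the mean accounts for the drag, or Aslamazov--Larkin, terms.
It makes $Q_g$ invariant under $\chi\to\chi+\ba\cdot\bk$.

The umklapp term $Q_u$ is the sum of (\ref{two}) over nonzero reciprocal
vectors, with $\bk_1+\bk_2-\bk_3-\bk_4=\bG$. If we reverse $\bk_3$ and $\bk_4$,
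the last factor becomes $(\sum_i\chi_i)^2$, and the events at the Fermi level
form the set
\begin{equation}
S_\bG=\Big\{(\theta_1,\dots,\theta_4):\ \sum_i\bK(\theta_i)=\bG\Big\}.
\end{equation}
We assume $\bG/2,\bG/4\notin\cal F$. The four tangents are then never all
parallel, so $S_\bG$ is a smooth compact surface that deforms smoothly with
the four energies. We call $\bG$ {\it active} if $S_\bG$ is not empty; for
small $\xi_0$ the other vectors do not contribute. The umklapp probability
$|M|^2$ may be any continuous, $T$-independent function that is positive on a
dense subset of each $S_\bG$. An arc of $\cal F$ is {\it cold} if none of its
points occurs in any $S_\bG$.

\section{Relaxation of odd deformations by gauge bosons}

We begin with the kinematics. Write $\bq=q\,\bt(\theta)$, and let $\xi,\xi'$ be
the energies at $\bk$ and $\bk+\bq$. Define
\[
\bar\xi=(\xi+\xi')/2,\qquad u=\omega/q,\qquad \epsilon=|\xi|+|\xi'|.
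\]
The quantities $\bar\xi,u$ are smooth functions of the midpoint
$\bp=\bk+\bq/2$, even in $q$. At $q=0$ they equal $\xi(\bp)$ and
$\bt\cdot\bv(\bp)$, and their Jacobian at $\bp=\bK(\theta)$ has modulus
$v^2\kappa$. Hence, for $|u|\le u_0$ with $u_0$ small and fixed, there are
exactly two solutions $\bp$, near $\pm\bK(\theta)$. They are smooth in
$(\theta,q,\bar\xi,u)$ and even in $q$. On each branch,
\begin{equation}
d\mu=\frac{1+O(q+|u|+|\bar\xi|)}{4\pi^2\kappa q}\,w_\omega\,d\bar\xi,\qquad
w_\omega=\frac{n_F(\bar\xi-\omega/2)-n_F(\bar\xi+\omega/2)}{\omega}.
\label{mu}
\end{equation}
The density $w_\omega$ is $-n_F'$ averaged over an interval of length
$|\omega|$. It is even, with unit mass and variance
$(\omega^2+4\pi^2T^2)/12$. Thus, for $|\omega|\le\xi_0/2$, $P$ equals
\begin{equation}
P_0=\frac{y^2}{y^2+\kappa^2(q/q_T)^{2z}},\qquad y=\omega/T,
\end{equation}
up to a factor $1+O(q+|u|+T)$.

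Let $F$ be the value of $\Delta\chi$ on the branch near $+\bK(\theta)$, and
let $\theta_-,\theta_+$ be the angles of $\bk,\bk+\bq$ there. For odd $\chi$,
inversion shows that the value on the other branch is $\tilde F$, which is
$F$ with $\xi$ and $\xi'$ interchanged.

Now let $f$ be an odd function on $\cal F$, meaning
$f(\theta+\pi)=-f(\theta)$. Define
\begin{equation}
\psi=\kappa f',\qquad h=\psi''+\psi,\qquad Rf=-\kappa h/v,\qquad
\chi_f=f(\theta)-s\,\psi'(\theta).
\end{equation}
On a circle $\chi_f$ is, to first order in $s$, the fully dressed mode of
Ref.~\cite{BH}. The odd solutions of $Rf=0$ are $f=\ba\cdot\bK$, and for them
$\chi_f=\ba\cdot\bk$. Differentiation gives
\[
\nabla\chi_f=\bA-\frac{\kappa s}{1+\kappa s}\,h\,\bt,\qquad
\bA=\psi\bt-\psi'\bn,\qquad \bA'=-h\bn .
\]
Therefore, at the point with coordinates $(\vartheta,s)$,
\begin{equation}
\bt(\theta)\cdot\nabla\chi_f=\psi(\theta)
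-\int_\theta^\vartheta h(\phi)\sin(\phi-\theta)\,d\phi
-\frac{\kappa s}{1+\kappa s}\,h(\vartheta)\cos(\vartheta-\theta).
\label{grad}
\end{equation}

For $\chi=\chi_f$, the ratio $\Phi(q,\bar\xi,u)=F/q$ is the average of
(\ref{grad}) along the chord, and it is even in $q$. For smooth $f$,
Eq.~(\ref{grad}) gives $\partial_u\Phi=0$ and $\partial_{\bar\xi}\Phi=Rf$ at the
origin. Put $F_*=\frac q2[\Phi(q,0,u)+\Phi(q,0,-u)]$. Taylor's formula shows
that both $F$ and $\tilde F$ have the form
\begin{equation}
F_*(\theta,q,\omega)+q\bar\xi\,Rf+O\big(\epsilon\,(q^2+u^2+q\epsilon)\big).
\label{exp}
\end{equation}
The term $F_*$ is the same on both branches and is independent of $\bar\xi$,
so it drops out of the variance. The next term gives
$\Var\simeq q^2T^2(y^2+4\pi^2)(Rf)^2/12$. The remaining integrals are
\[
\int q^3P_0\,dq\simeq{\cal C}\,q_T^4\,(|y|/\kappa)^\alpha,\qquad
\int_{-\infty}^\infty\frac{|y|^\alpha(y^2+4\pi^2)}{48\sinh^2(y/2)}\,dy
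=\frac{J_\alpha}6,
\]
where
\begin{gather}
{\cal C}=\frac{\pi}{2z\sin(2\pi/z)}\quad(b<1),\qquad
{\cal C}=\frac12|\ln T|\quad(b=1),\\
J_\alpha=\Gamma(\alpha+3)\zeta(\alpha+2)+4\pi^2\Gamma(\alpha+1)\zeta(\alpha).
\end{gather}
The leading value of $Q_g[\chi_f]$ is thus $\gamma E[f]$, with
\begin{equation}
\gamma=\frac{J_\alpha{\cal C}}{6\pi N}\,T^2q_T^4,\qquad
E[f]=\oint\frac{d\theta}{4\pi^2}\,\frac{\kappa^{2-\alpha}}{v^2}
\big[(\partial_\theta^2+1)(\kappa f')\big]^2 .
\label{E}
\end{equation}
Note that $T^4\ll\gamma\ll T^2$ for all $0\le b\le1$.

On a circle, (\ref{E}) has the harmonic dependence found by Guo \cite{Guo}.
The normalization can also be checked. Take a parabolic band with $m=k_F=1$,
and replace $g^2D$ by a static small-angle potential $U(q)$. The same steps
give the rate $\frac\pi{15}NT^4\ell^2(\ell^2-1)^2\int q|U|^2dq$. This agrees
with the contribution of the upper end of the integral in Eq.~(2) of
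Ref.~\cite{BH}, at full dressing.

We also need the norm, the current and the heat-current functional,
\begin{equation}
\|f\|_{\cal F}^2=\oint\frac{f^2\,d\theta}{4\pi^2v\kappa},\qquad
{\bf j}[f]=\oint\frac{f\,\bn\,d\theta}{4\pi^2\kappa},\qquad
{\bf l}[f]=\oint\frac{\bA\,d\theta}{4\pi^2v\kappa}.
\end{equation}
By the divergence theorem, $\bf l$ is the energy derivative of the current
that $\chi_f$ carries on a level curve. The Sommerfeld expansion then gives,
for $\chi=\chi_f$ and $T\to0$,
\begin{equation}
\langle\bv,\chi\rangle\to{\bf j}[f],\qquad
T^{-2}\langle\xi\bv,\chi\rangle\to\frac{\pi^2}3\,{\bf l}[f].
\label{cur}
\end{equation}
Both ${\bf j}[\ba\cdot\bK]$ and ${\bf l}[\ba\cdot\bK]$ are positive multiples
of $\ba$.

A trial function bounds $\sigma$ from one side only. The following two
statements, proved in the Appendix, supply both sides. (Together they are a
$\Gamma$-convergence result.) Here $H^m$ is the Sobolev space on the circle,
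and $x=\xi/T$.

\medskip\noindent
{\bf (A)} {\it For every odd $f\in H^3$, $Q_g[\chi_f]/\gamma\to E[f]$ as
$T\to0$.}

\medskip\noindent
{\bf (B)} {\it Let $T\to0$ along a sequence, and let $\chi_T$ be any odd
functions of finite norm with $Q_g[\chi_T]\le\gamma$. Along a subsequence there
are vectors $\ba_T$ and an odd $f\in H^3$ with the following properties.
The functions $\chi_T-\ba_T\cdot\bk$ tend to $f(\theta)$ as distributions in
$(\theta,x)$, they satisfy (\ref{cur}), and
$\liminf Q_g[\chi_T]/\gamma\ge E[f]$.}

\section{The conductivity}

\subsection{Reduction to the Fermi curve}

Let $\cal V$ be the space of odd $f\in H^3$ with $\sum_if(\theta_i)=0$ on every
$S_\bG$. Our main result is the following.

\medskip\noindent
{\it Let $T\to0$ with $1/(\tau\gamma)\to r\in[0,\infty)$; the clean case
$\tau=\infty$ is included. If $r=0$, assume that the $x$ axis lies in the span
of the active vectors. Then}
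\begin{equation}
\frac{\gamma\,\sigma}{Ne^2}\ \longrightarrow\
\Sigma_r=\sup_{f\in\cal V}\big\{2j_x[f]-r\|f\|_{\cal F}^2-E[f]\big\}<\infty .
\label{main}
\end{equation}

To bound $\sigma$ from below, take $f\in\cal V$. The angles of any umklapp
event lie within $C\sum|\xi_i|$ of $S_\bG$. Since $f$ is Lipschitz and $\psi'$
is bounded, $|\sum\chi_f(\bk_i)|\le C\sum|\xi_i|$. Hence
$Q_u[\chi_f]=O(T^4)=o(\gamma)$. Inserting $\chi_f/\gamma$ in (\ref{var}) and
using (A), we get $\liminf\gamma\sigma/Ne^2\ge\Sigma_r$.

For the upper bound, note that $\gamma\sigma/Ne^2$ is the supremum of
$\langle v_x,\chi\rangle^2$ under the condition $Q[\chi]\le\gamma$. Apply (B)
to any sequence $\chi_T$ that obeys this condition.

We first extract the information contained in $Q_u$. On $S_\bG$ the
differential $d\theta_i$ vanishes only where the other three tangents are
parallel, and such points lie on finitely many curves. So on a dense open part
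of $S_\bG$ we have $|M|^2>0$ and all $d\theta_i\ne0$. Take a smooth test
density supported there, multiply it by a smooth bump in the scaled energies,
and transport it to the deformed surfaces. By the Schwarz inequality, its
integral against $\sum_i\chi_T(\bk_i)$ is at most $C(Q_u/T^2)^{1/2}$, which
tends to zero. Because $d\theta_i\neq0$, each of the four terms pairs $\chi_T$
with a smooth function of $(\theta_i,x_i)$, and these functions converge with
all derivatives. Therefore
\begin{equation}
\ba_T\cdot\bG+\sum_if(\theta_i)\to0
\label{umk}
\end{equation}
when tested in this way. In particular, $\ba_T\cdot\bG$ is bounded for each
active $\bG$.

Next we bound $\ba_T$. If $r>0$, then $\|\chi_T\|$ is bounded. So is
$\langle\bv,\chi_T\rangle$, and hence so is $\ba_T$. If $r=0$, we discard the
impurity term and remove from $\chi_T$ the part of $\ba_T\cdot\bk$ with
$\ba_T$ orthogonal to all active vectors. This part is a multiple of $k_y$,
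and it affects neither $Q_g$, $Q_u$ nor $\langle v_x,\chi_T\rangle$. The rest
of $\ba_T$ is bounded by (\ref{umk}).

In both cases $\ba_T\to\ba$ along a subsequence. By (\ref{umk}) and
continuity, $f_1=f+\ba\cdot\bK$ belongs to $\cal V$. By (B) and weak lower
semicontinuity of the norm, $r\|f_1\|_{\cal F}^2+E[f_1]\le1$. Thus
$\langle v_x,\chi_T\rangle^2\to j_x[f_1]^2\le\Sigma_r$. Every admissible
sequence has a subsequence with a finite limit, so $\gamma\sigma$ is bounded,
and the lower bound shows that $\Sigma_r$ is finite. This proves (\ref{main}).

Suppose now that $\cal F$ has a cold arc. Every smooth odd function supported
on that arc and its antipode lies in $\cal V$, and some of these carry current.
Hence $\Sigma_0>0$. Under the hypothesis made for $r=0$, the clean resistivity
is
\begin{equation}
\rho=\frac{J_\alpha\,{\cal C}}{6\pi N^2e^2\,\Sigma_0}\;T^2
\Big(\frac{Ng^2T}{2\pi v_B}\Big)^{4/(3-b)}\,[1+o(1)] .
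\label{rho}
\end{equation}
The number $\Sigma_0$ depends only on $b$, the Fermi curve, its velocities and
the reciprocal lattice. The umklapp amplitude has dropped out, because the
slowest step is the transfer of the deformation from the cold arcs to the
others.

Cold arcs are always present just above the umklapp threshold. For a circle on
a square lattice of spacing $a$, they coexist with umklapp for
$0.5<k_Fa/\pi<0.552$ \cite{MV}. Equation (\ref{rho}) supplies the leading
resistivity in this window, where the treatment at the Fermi level gives zero.

Without umklapp, (\ref{main}) gives the whole crossover at $\tau\gamma\sim1$,
in the form $\sigma\simeq Ne^2\tau\,r\Sigma_r$. As $r\to\infty$ it tends to the
residual conductivity. As $r\to0$ the optimal $f$ becomes linear in $\bK$, and
one reaches the saturation described in Ref.~\cite{MYC}.

\subsection{The parabolic band}

We evaluate $\Sigma_0$ for $\xi=k^2/2m-E_F$, with umklapp from a modulation of
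wave vector $G=\lambda k_F$ along $x$. We take $\sqrt8<\lambda<4$. A point
$\bK$ occurs in $S_\bG$ exactly when $|\bG-\bK|\le3k_F$. The cold arcs are
therefore $|\theta\mp\pi/2|<\phi_0$, where
\begin{equation}
\sin\phi_0=\frac{\lambda^2-8}{2\lambda}.
\end{equation}

By mirror symmetry we may take $f=\Psi(\cos\theta)$. We claim that
$f\in\cal V$ forces
\begin{equation}
f=a\,(\cos\theta-\lambda/4)\qquad\text{for }\cos\theta\ge\sin\phi_0,
\label{pseudo}
\end{equation}
with some constant $a$. This function is the pseudo-momentum of Rosch and
Andrei \cite{RA}, and it clearly satisfies the constraint.

To see that nothing else does, consider the events
$(\theta,-\theta,\theta',-\theta')$, with $X=\cos\theta$, $X'=\cos\theta'$ and
$X+X'=\lambda/2$. They give $\Psi(X)+\Psi(X')=0$. Since $H^3\subset C^2$, it
follows that $\Psi'(X)=\Psi'(X')$ and $\Psi''(X)=-\Psi''(X')$. After
subtracting a multiple of $\cos\theta-\lambda/4$, we may assume $f'=0$ at all
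four angles. The vector $(X',X',-X,-X)$ is tangent to $S_\bG$. The second
variation of $\sum f$ along it gives
\[
0=\Psi''(X)(1-X^2)X'^2+\Psi''(X')(1-X'^2)X^2=\Psi''(X)(X'^2-X^2).
\]
So (\ref{pseudo}) holds for $\cos\theta\ge\lambda/2-1$. At most one member of
an event lies outside this range, and the constraint extends (\ref{pseudo})
to that member.

On the upper cold arc put $\theta=\pi/2+\phi$ and $f=a\cos\theta+f_0$. The
function $f_0$ goes from $-a\lambda/4$ to $a\lambda/4$, and $f_0'=f_0''=0$ at
both ends. For the even function $Y=f_0'''+f_0'$, these conditions are
equivalent to $\int Y\cos\phi\,d\phi=0$ and $\int Y\,d\phi=a\lambda/2$.
Using $(\partial_\phi^2+1)(\phi\sin\phi)=2\cos\phi$, we integrate by parts and
find
\[
j_x=\frac{k_F}{4\pi^2}\int_{-\phi_0}^{\phi_0}
Y\Big(\frac{2\pi}\lambda-\phi\sin\phi\Big)d\phi,\qquad
E=\frac{k_F^{\alpha-4}}{2\pi^2v_F^2}\int_{-\phi_0}^{\phi_0}Y^2d\phi .
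\]
The Schwarz inequality now gives
$\Sigma_0=v_F^2k_F^{6-\alpha}I(\lambda)/8\pi^2$, with the elementary function
\begin{equation}
I(\lambda)=\min_{c_1\in\mathbb R}\int_{-\phi_0}^{\phi_0}
\Big(\frac{2\pi}\lambda-\phi\sin\phi-c_1\cos\phi\Big)^2d\phi>0 .
\end{equation}

\subsection{The cases $b=1$ and $0\le b<1$}

Let $\hat T=Ng^2T/(2\pi v_Bk_F^{2-b})$. For $b=1$ we have $J_2=8\pi^4/5$, and
the clean resistivity of the band of Sect.~4.2 is asymptotic to
\begin{equation}
\rho\simeq\frac{4\pi^5}{15N^2e^2I(\lambda)}
\Big(\frac T{E_F}\Big)^2\hat T^2\,|\ln\hat T| .
\end{equation}
For $0\le b<1$ it is asymptotic to
\begin{equation}
\rho\simeq\frac{\pi^2J_{4/z}}{6z\sin(2\pi/z)\,N^2e^2I(\lambda)}
\Big(\frac T{E_F}\Big)^2\hat T^{4/z},\qquad z=3-b .
\end{equation}
In particular, $\rho\propto T^{10/3}$ at $b=0$. Each law of Ref.~\cite{OIM}
for $b\le1$ is thus multiplied by $(T/E_F)^2$, and its coefficient is now
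fixed. The resistivity also lies below the usual umklapp law $T^2$.

\subsection{Thermal conductivity}

Consider a general $\cal F$ with neither umklapp nor impurities. The thermal
conductivity at zero current is
\[
\kappa_{\rm th}^{xx}=\frac NT\sup_{\langle\bv,\chi\rangle=0}
\big\{2\langle\xi v_x,\chi\rangle-Q_g[\chi]\big\}.
\]
We repeat the argument of Sect.~4.1 with the second relation in (\ref{cur}).
For the lower bound, take $f$ with ${\bf j}[f]=0$ and cancel the residual
current of $\chi_f$ by a term $\ba_T\cdot\bk$ with $\ba_T\to0$. For the upper
bound, the condition of zero current makes the vectors $\ba_T$ in (B) converge.
The result is
\begin{equation}
\frac{\gamma\,\kappa_{\rm th}^{xx}}{NT^3}\ \longrightarrow\
\frac{\pi^4}9\sup_{{\bf j}[f]=0}\big\{2l_x[f]-E[f]\big\}<\infty ,
\label{heat}
\end{equation}
and likewise for $yy$.

Both limits vanish only if $\bf l$ vanishes wherever $\bf j$ does. Evaluation
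on $f=\ba\cdot\bK$ then shows that ${\bf l}=c\,{\bf j}$. Let $H=\bK\cdot\bn$,
so that $H+H''=1/\kappa$, and let ${\cal N}=1/(v\kappa)$. Integration by parts
gives
\[
{\bf l}=\oint\frac{d\theta}{4\pi^2}\,\psi\,(2{\cal N}\bt+{\cal N}'\bn),\qquad
{\bf j}=\oint\frac{d\theta}{4\pi^2}\,\psi\,\frac{H\bt-H'\bn}\kappa .
\]
As $\psi$ is an arbitrary odd function, we need $2{\cal N}=cH/\kappa$ and
${\cal N}'=-cH'/\kappa$. Hence ${\cal N}H^2$ and $H^3(H+H'')$ are constant.
The last condition means $(H^2)'''+4(H^2)'=0$. So $H^2$ is a quadratic form in
$\bn$, and $\cal F$ is an ellipse.

For every other curve the trace of $\kappa_{\rm th}$ is asymptotic to a
positive multiple of $T^3/\gamma$. This gives
$\kappa_{\rm th}/T\propto T^{-4/(3-b)}$ for $b<1$ and
$\kappa_{\rm th}/T\propto1/(T^2|\ln T|)$ for $b=1$. At $b=0$ the power
$T^{-4/3}$ dominates the $T^{-2/3}$ obtained by Nave and Lee \cite{NL} for an
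isotropic Fermi sea.

\section{Conclusion}

We have reduced the kinetic equation of the gauge theory, at low temperature,
to the variational problem (\ref{main}) on the Fermi curve. It yields the exact
leading resistivity of a clean system with cold arcs and the crossover with
impurities. The same reduction gives an enhanced thermal conductivity for
non-elliptic curves.

The kinetic equation uses bare fermion lines and the RPA propagator, as does
the ladder kernel of Ref.~\cite{OIM}. It is the leading order in $1/N$ at fixed
$Ng^2$ and $T$, and our limit $T\to0$ is taken afterwards. At fixed $N$,
self-energy effects and multiparticle collisions eventually matter. For that
regime Guo \cite{Guo} estimates an odd rate $T^{8/3}$ at $b=0$, and singular
$2k_F$ vertices may enhance umklapp \cite{NS}. Our proof does not cover it.

We have also left out large-angle normal collisions. They are known to relax
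odd modes at a rate of order $T^4$ \cite{LGL,BH}, which is small compared with
$\gamma$. Any added collision term that is $o(\gamma)$ on the functions
$\chi_f$ leaves the proof of (\ref{main}) unchanged. For $1<b<2$ small angles
no longer dominate, and we make no claim there.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of (A)}

We show that $Q_g[\chi_f]\le C\gamma\|f\|_{H^3}^2$, and that (A) holds for
smooth $f$. Since $Q_g^{1/2}$ is a seminorm, (A) then follows by density.
Normalize $\|f\|_{H^3}=1$. Transfers $|\omega|>\xi_0/2$ contribute
exponentially little, because $P\le1$ and $\chi_f$ is bounded.

\medskip\noindent{\it The region $|u|>u_0$.}
Since $\psi'\in C^{1/2}$, we have $(\Delta\chi_f)^2\le C(q^2+\epsilon^2q)$.
We bound the variance by the second moment. With $P\le1$ and
$q<|\omega|/u_0$, the states with $\epsilon\le\sqrt T$ contribute at most
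\[
\frac CT\int\frac{\omega^2(\omega^2+T|\omega|)}{\sinh^2(\omega/2T)}\,d\omega
=O(T^4).
\]
For the other states we use $|\Pi''||D|^2\le q^{1-z}/2v_B$, together with
\[
\frac{|n_F(\xi)-n_F(\xi')|}{\sinh^2(\omega/2T)}
\le\frac{CT}{q}\,e^{-\epsilon/2T},\qquad
\int d^2k\,(\Delta\chi_f)^2\le Cq^2 .
\]
Their contribution is at most $Ce^{-1/(2\sqrt T)}\int_0^\Lambda q^{3-z}dq$.

\medskip\noindent{\it The region $|u|\le u_0$.}
By (\ref{mu}), a term in $F$ or $\tilde F$ whose squared $L^2(d\theta)$ norm is
at most $\epsilon^2Z$ contributes at most a constant times
\[
{\cal I}[Z]=\frac1T\int\frac{d\omega}{\sinh^2(\omega/2T)}
\int_{|\omega|/u_0<q<\Lambda}\frac{\omega^2\,q\,dq}{\omega^2+q^{2z}}
\int w_\omega\,\epsilon^2Z\,d\bar\xi .
\]
Direct integration gives
\begin{equation}
{\cal I}[q^2]=O(\gamma),\qquad {\cal I}[u^2]=O(T^4|\ln T|)=O(\gamma),\qquad
{\cal I}[q^4+u^4+q^2\epsilon^2]=o(\gamma).
\label{I}
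\end{equation}
The last quantity is $O(T^4)$, with an extra logarithm only at $z=3$.

For smooth $f$, the remainder in (\ref{exp}) is therefore negligible. So are
the relative corrections in (\ref{mu}) and in $P$, by (\ref{I}) and the Schwarz
inequality. The calculation leading to (\ref{E}) thus gives the limit.

For $f\in H^3$, let $F^0$ be the value of $F$ at $\xi=\xi'=0$. We claim that
\begin{equation}
\|F-F^0\|_{L^2(d\theta)}\le C\epsilon\,(q+|u|).
\label{unif}
\end{equation}
Let $h^*$ be the Hardy--Littlewood maximal function of $h$, which obeys
$\|h^*\|_{L^2}\le C\|h\|_{L^2}$.

If $\epsilon\ge q^2$, then along the chord $|s|\le C\epsilon$ and
$|\vartheta-\theta|\le C(q+|u|+\epsilon)$. Equation (\ref{grad}) bounds the
$L^2$ norm of $F-q\psi$ by
$Cq[(q+|u|+\epsilon)^2+\epsilon]\le C\epsilon(q+|u|)$. In the same way, the
norm of $F^0-q\psi$ is at most $Cq^3\le C\epsilon q$.

If $\epsilon<q^2$, fix $\theta$ and subtract $\bA(\theta)\cdot\bK$ from $f$.
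This leaves $F-F^0$ and $h$ unchanged, and it makes
$\psi(\theta)=\psi'(\theta)=0$. Within a distance $Cq$ of $\theta$ we then have
$|\psi'|\le Cqh^*(\theta)$ and $|f'|\le Cq^2h^*(\theta)$. In passing from $F^0$
to $F$, the end points move by $O(\epsilon/q)$ in angle and by $O(\epsilon)$
in $s$. Hence $|F-F^0|\le C\epsilon q\,h^*(\theta)$.

This proves (\ref{unif}), and the same bound holds for $\tilde F$. The variance
is at most the mean square deviation from $F^0$, so (\ref{I}) gives
$Q_g[\chi_f]\le C\gamma$.

\subsection*{Proof of (B)}

We regard $\chi$ as a function of $\theta$ and $x=\xi/T$, and write $\chi(x)$
for $\chi(\cdot,x)$. Put $L=\ln^2T$, $\delta=T^{1/4}$ and
$w(x)=1/(4\cosh^2(x/2))$. Let $|\cdot|_m$ be the norm of $H^{-m}$, and set
\[
\|\chi\|_m^2=\int_{|x|\le L}w(x)\,|\chi(x)|_m^2\,dx .
\]
Constants may depend on $m$.

The variance dominates a constant times
$\int w_\omega(F-\tilde F)^2d\bar\xi$. For $q\le2q_T$ we have
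$P\ge cy^2/(1+y^2)$, where $y=x'-x$. Moreover,
\[
Tw_\omega=\frac{\sinh(y/2)}{2y\cosh(x/2)\cosh(x'/2)},\qquad
\cosh\frac y2\le2\cosh\frac x2\cosh\frac{x'}2 .
\]
It follows that
\begin{equation}
Q_g\ge\frac cL\iint_{|x|,|x'|\le L}w(x)w(x')\,dx\,dx'
\int_{|\omega|/u_0}^{2q_T}q\,dq\;|F-\tilde F|_0^2 .
\label{basic}
\end{equation}

\medskip\noindent{\it Step 1: a crude bound.}
We show that, for every $m$,
\begin{equation}
\|\chi\|\le CT^{-3}\big(Q_g^{1/2}+\|\chi\|_m\big).
\label{crude}
\end{equation}
What matters is that the power of $T$ does not depend on $m$.

Fix $|x|,|x'|\le L$ with $|y|\ge1$. Use $u$ in place of $q=\omega/u$, in the
range $u_0/2<|u|<u_0$. Let $0\le\beta(u)\le1$ be a smooth cutoff supported
there and equal to one on a subinterval. At $q=\bar\xi=0$ the angles in $F$ are
$\theta+u/v+O(u^2)$, and those in $\tilde F$ are $\theta-u/v+O(u^2)$. So one
angle from $F$ and one from $\tilde F$ form smooth coordinates in place of
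$(\theta,u)$, uniformly in $T$. Each of the four terms of
$\int\beta F\tilde F\,d\theta\,du$ then pairs a product of two $\chi$'s with a
smooth kernel. Hence
\begin{equation}
\int\beta\,|F|_0^2\,du\le\int\beta\,|F-\tilde F|_0^2\,du
+C\big(|\chi(x)|_m^2+|\chi(x')|_m^2\big).
\label{cross}
\end{equation}

Next, $\theta_+-\theta_-$ equals $\omega/u$ times a smooth function close to
$\kappa$. At fixed $\theta_-$, as $u$ crosses the interval where $\beta=1$,
the angle $\theta_+$ sweeps an interval at a speed comparable to $|\omega|$.
The ends of this interval are $\theta_-+O(\omega)$ in $C^1$. Compare two values
of $\chi(x')$ in the interval through the common value $\chi(\theta_-,x)$, and
integrate over $\theta_-$. This gives
\[
\int\beta\,|F|_0^2\,du\ge\frac c{|\omega|}\int_{|\phi|\le c|\omega|}
|\chi(\cdot+\phi,x')-\chi(\cdot,x')|_0^2\,d\phi
\ge c\,\omega^2|\chi(x')|_0^2 .
\]
The last step uses the Fourier series of $\chi(x')$, which has zero mean
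because it is odd. Now $\omega^2\ge T^2$ and $q\,|dq|\ge T^2|du|$. Integrating
(\ref{cross}) and using (\ref{basic}), we obtain
\[
\|\chi\|_0^2\le CLT^{-4}Q_g+CT^{-2}\|\chi\|_m^2 .
\]

It remains to treat $|x|>L$. Take $q\in[q_T,2q_T]$, and take a step toward the
Fermi level with $|y|\in[y_0,y_0+1]$. Then
\[
|\chi(x)|_0^2\le C_1\big(|\chi(x')|_0^2+|F|_0^2\big),\qquad
w(x)\le4e^{-y_0}w(x'),
\]
with $C_1$ independent of $y_0$. Write the variance as a double integral, and
compare $F$ with its values at the same $q,y$ and $|\bar\xi|\le T$. On average
over $q$ and $y$, this gives
\[
\int_{|x|>L}w\,|F|_0^2\,dx\le C\big(q_T^{-2}Q_g+\|\chi\|_0^2\big).
\]
Fix $y_0$ so that $4C_1e^{-y_0}<1/2$. The tail of $\chi(x')$ can then be
absorbed on the left, and (\ref{crude}) follows.

\medskip\noindent{\it Step 2: the dressing is forced.}
From now on $Q_g\le\gamma$. Let $f$ be the $w$-weighted mean of $\chi(x)$ over
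$|x|\le L$. Subtract $\ba_T\cdot\bk$ from $\chi$ so that $f$ is orthogonal to
$K_x$ and $K_y$. As $R$ is elliptic and these functions span its odd kernel,
$|f|_m\le C|Rf|_m$. Put $\eta=\chi-\chi_f$. The mean of $s$ is $O(T^2)$, so the
mean of $\eta$ has $H^{-m-2}$ norm at most $CT^2|f|_m$.

The map from $f$ to $F[\chi_f]$ is built from derivatives, smooth multipliers
and smooth families of diffeomorphisms of the circle. Taylor's formula
therefore applies to it on distributions as well. For some fixed $d\ge2$, the
expansion (\ref{exp}) holds in $H^{-m-d}$, with the remainder multiplied by
$|f|_m$. In the same norm,
\begin{equation}
F[\eta]=\eta(x')-\eta(x)+O(q+|u|+\epsilon)\,
\big(|\eta(x)|_m+|\eta(x')|_m\big).
\label{eta}
\end{equation}

By (\ref{basic}), there is a $q\in[q_T,2q_T]$ with
\[
\iint w(x)w(x')\,|F-\tilde F|_0^2\le CL\gamma/q_T^2\le C(LTq_T)^2 .
\]
Here $\epsilon\le2TL$, and $|u|\le CLq_T$ because $z\ge2$. The explicit terms
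of (\ref{exp}) cancel in $F-\tilde F$, while (\ref{eta}) leaves
$2[\eta(x')-\eta(x)]$. The weighted double integral of this difference controls
$\eta$ minus its mean. Hence
\[
\|\eta\|_{m+d}\le C\big[LTq_T+(L^3Tq_T^2+T^2)|f|_m+Lq_T\|\eta\|_m\big].
\]
Let $S_m=|f|_m+\|\eta\|_m/T$. Since $q_T\le CT^{1/3}$, we conclude that
\begin{equation}
\|\eta\|_{m+d}/T\le C\delta\,(1+S_m).
\label{s2}
\end{equation}

\medskip\noindent{\it Step 3: the sharp inequality.}
Fix $B\ge4$. Restrict (\ref{Qg}) to $1/B\le|y|\le B$ and $|\bar\xi|\le BT$.
Restrict $q$ to $[q_T/B,Bq_T]$ if $z>2$, and to $[q_T,T^{1/B}]$ if $z=2$.
In this region $q\le T^{1/B}$ and $|u|\le C_Bq$. Let $F_s=(F+\tilde F)/2$, and
let $\bar F$ be the mean of $\Delta\chi$ under $\mu$. By (\ref{mu}) and
convexity,
\[
[1+o(1)]\,Q_g\ge\int d\theta\,d\nu\,(F_s-\bar F)^2,\qquad
d\nu=\frac{P_0\,q\,dq\,dy\,w_\omega\,d\bar\xi}{16\pi^3N\sinh^2(y/2)} .
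\]
The leading terms of (\ref{eta}) cancel in $F_s$. Therefore, in $H^{-m-d}$,
\[
F_s=F_*+q\bar\xi\,Rf+O(Tq^2)\,|f|_m+O(q)\big(|\eta(x)|_m+|\eta(x')|_m\big).
\]

Take a smooth function $\varphi(\theta)$, put $Z=q\bar\xi\varphi$, and use
$(F_s-\bar F)^2\ge2Z(F_s-\bar F)-Z^2$. Since $Z$ is odd in $\bar\xi$, both
$\bar F$ and $F_*$ integrate to zero. Every $\theta$-derivative of $P_0$ is
bounded by $CP_0$, and $\int d\nu\,q^2T^2\le C_B\gamma$. Writing
$W_{B,T}(\theta)=\gamma^{-1}\int d\nu\,q^2\bar\xi^2$, we obtain
\begin{multline}
\oint W_{B,T}\,(2\varphi Rf-\varphi^2)\,d\theta
\le[1+o(1)]\,\frac{Q_g}\gamma\\
+C_B\|\varphi\|_{H^{m+d}}\big(T^{1/B}|f|_m+\|\eta\|_m/T\big).
\label{s3}
\end{multline}
As $T\to0$, $W_{B,T}$ converges with all derivatives to a positive function
$W_B$. By the integrals of Sect.~3, $W_B$ increases to
$\kappa^{-\alpha}/4\pi^2$ as $B\to\infty$.

\medskip\noindent{\it Step 4: closing the estimates.}
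Take $B=4$ in (\ref{s3}), and maximize over $\|\varphi\|_{H^{m+d}}\le1$.
This gives
\[
|f|_{m+d}\le C|Rf|_{m+d}\le C\big(1+\delta|f|_m+\|\eta\|_m/T\big).
\]
Combined with (\ref{s2}), it yields $S_{m+2d}\le C(1+\delta S_m)$. We apply this
17 times, starting from $m=2$. With $m_*=2+34d$,
\[
S_{m_*}\le C\big(1+T^{17/4}S_2\big).
\]
On the other hand, (\ref{crude}) with $m=m_*+2$ gives
\[
S_2\le C\|\chi\|/T\le CT^{-4}(1+S_{m_*}).
\]
Since $S_{m_*}$ is finite, these two bounds imply $S_{m_*}\le C$ for small $T$.
Then $\|\chi\|\le CT^{-3}$, and (\ref{s2}) gives
$\|\eta\|_{m_*+d}\le CT^{5/4}$.

Thus $f$ converges in $H^{-m_*-1}$ along a subsequence, and $\chi$ tends to the
same limit as a distribution. The states with $|x|>L$ add at most
$Ce^{-L/3}T^{-3}$ to either current. The term $\eta$ adds $O(T^{5/4})$ to the
current and $O(T^{9/4})$ to the heat current. The Sommerfeld expansion for
$\chi_f$ is uniform on bounded sets of $H^{-m_*}$, so (\ref{cur}) holds.

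Finally, let $T\to0$ in (\ref{s3}) with $m=m_*+d$. The error term vanishes, and
the limit $f$ satisfies
\[
\oint W_B\,(2\varphi Rf-\varphi^2)\,d\theta\le\liminf Q_g/\gamma
\]
for every smooth $\varphi$. Hence $Rf\in L^2$ and $f\in H^3$. Maximizing over
$\varphi$ and letting $B\to\infty$, we obtain $E[f]\le\liminf Q_g/\gamma$.
This completes the proof of (B).

\end{document}
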